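\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Optimal Competitive Ratios for Eliciting\\ Necessarily Pareto Optimal Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner must match $n$ agents to $n$ objects, and queries the agents about their rankings until some matching is Pareto optimal for every profile consistent with the answers. With next-best queries, the optimal competitive ratio for this task was known to lie between $(\frac13-o(1))\sqrt n$ and $2(\sqrt n+1)$. We determine it up to an additive constant. It is $\sqrt n-\frac14\log_2 n+O(1)$ for deterministic algorithms and $\sqrt{n/2}-\frac14\log_2 n+O(1)$ for randomized ones. We also settle the hybrid query model, in which the known bounds were $\Omega(n^{1/3})$ and $O(n^{1/3+\varepsilon})$. There the deterministic and randomized ratios are $(n/2)^{1/3}-\frac19\log_2 n+O(1)$ and $(n/8)^{1/3}-\frac19\log_2 n+O(1)$.
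\end{abstract}

\section{Introduction}

Rules for assigning rooms, offices or tasks usually start from a complete ranking submitted by every participant. In a large market such rankings are tedious to produce, and most of their entries have no effect on the outcome. A planner may therefore prefer to ask questions one at a time. She can stop once she holds a \emph{necessarily Pareto optimal} (NPO) matching, one that is Pareto optimal however the remaining questions would have been answered.

Hosseini, Menon, Shah and Sikdar \cite{HMSS} proposed comparing the number of questions she asks with the smallest number that would have sufficed on the same profile. When each query reveals one agent's next-best object, their main result gives a $2(\sqrt n+1)$-competitive algorithm, and their lower-bound construction forces a ratio of $(\frac13-o(1))\sqrt n$. Peters \cite{Peters} studied stronger \emph{hybrid} queries. He proved bounds of $\Omega(n^{1/3})$ and $O(n^{1/3+\varepsilon})$ for every $\varepsilon>0$, and left open whether $\Theta(n^{1/3})$ is attainable. Both papers treat deterministic algorithms. This leaves the following questions.
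\begin{quote}
\emph{What is the optimal competitive ratio in each of the two models? How much of it can randomization save?}
\end{quote}

\subsection{Our Results}

We answer both questions up to an additive constant. Throughout, $\log$ denotes the logarithm to base $2$.

\begin{theorem}\label{thm:main}
The optimal competitive ratio for eliciting an NPO matching of $n$ agents to $n$ objects is as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cc}
 & \text{deterministic} & \text{randomized}\\ \hline
\text{next-best queries} & \sqrt n-\frac14\log n+O(1) & \sqrt{n/2}-\frac14\log n+O(1)\\
\text{hybrid queries} & (n/2)^{1/3}-\frac19\log n+O(1) & (n/8)^{1/3}-\frac19\log n+O(1)
\end{array}
\]
\end{theorem}

The four lower bounds (Section~\ref{sec:lower}) come from perturbing one base profile. The four upper bounds (Section~\ref{sec:upper}) come from one algorithm, which performs $O(n)$ bipartite matching computations. For next-best queries we also record a simple deterministic guarantee of $\lceil\sqrt n\,\rceil$ that holds for every $n\ge2$ (Proposition~\ref{prop:simple}).

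The logarithmic term has the following source. An agent can move to a vacant object only if a chain of other agents shifts to take over her old one. From a given starting point, at most $2^j$ agents can be reached by chains that use $j$ extra queries. So the offline optimum pays a logarithmic amount for a typical chain, and an online algorithm can rule out cheaper chains at little cost.

\subsection{Related Work}

The closest works are \cite{HMSS} and \cite{Peters}. From \cite{HMSS} we take the plan of querying everyone for a while and then finishing the few unmatched agents. We also take the idea of hiding a few objects near the top of a few rankings. From \cite{Peters} we take the use of serial dictatorship \cite{AS} to finish a matching with hybrid queries. Lemmas~\ref{lem:finish} and~\ref{lem:pair} are variants of facts in these two papers, and we prove them for completeness.

The first phase of our algorithm is a truncated Hungarian method \cite{Kuhn}. It queries only agents reachable by alternating paths, as does Peters's optimal $3/2$-competitive algorithm for rank-maximal matchings \cite{Peters}. Lemma~\ref{lem:expand} applies Motwani's observation that expansion yields short augmenting paths \cite{Motwani}. Its consequence that random rankings admit a matching of linear total rank is known \cite{Parviainen,Nikzad}. Competitive elicitation has also been studied for stable matchings \cite{Bampis} and, with next-best queries, for voting rules \cite{SY}.

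\section{Preliminaries}

There is a set $N$ of $n$ agents, and there are $n$ objects. A \emph{profile} gives each agent a strict ranking of the objects, and $r(a,o)\in\{1,\dots,n\}$ is the rank that agent $a$ gives to object $o$. A \emph{matching} is a bijection from agents to objects. A \emph{partial matching} $M$ is a set of disjoint agent--object pairs. Its \emph{deficiency} is $n-|M|$ and its \emph{cost} is $c(M)=\sum_{(a,o)\in M}r(a,o)$. We write $x_+=\max\{x,0\}$.

\subsection{Query models and elicitation}

\begin{definition}[query models]
A \emph{next-best} query to an agent returns the best object that she has not yet revealed. A \emph{hybrid} query to an agent either names a rank and returns the object of that rank, or names an object and returns its rank.
\end{definition}

In both models a query \emph{reveals} one pair $(a,o)$ together with its rank, and hybrid queries can simulate next-best queries. We call $(a,o)$ \emph{exposed} if positions $1,\dots,r(a,o)$ of $a$'s ranking have all been revealed. A partial matching is exposed if all its pairs are.

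\begin{definition}[necessary Pareto optimality]
A matching is \emph{Pareto optimal} if no other matching gives every agent a weakly better object. It is \emph{NPO} for a set of answers if it is Pareto optimal in every profile consistent with them.
\end{definition}

For a profile $R$, let $\OPT(R)$ be the least number of queries whose answers make some matching NPO. An online algorithm sees only the answers to its own queries, and must always return a matching that is NPO for them. Let $\ALG(R)$ be the number of queries it makes. The algorithm is \emph{$\beta$-competitive} if $\E[\ALG(R)]\le\beta\cdot\OPT(R)$ for every $R$, where the expectation is over its random choices.

\subsection{Parameters}

We treat the four settings together. Let $\sigma=1$ for deterministic algorithms and $\sigma=\frac12$ for randomized ones. Let $\gamma=2$ for next-best queries and $\gamma=3$ for hybrid queries. Put $\lambda=\lfloor(\log n)/\gamma\rfloor-4$, and let $\alpha$ be the positive solution of
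\begin{equation}\label{eq:alpha}
\alpha(\alpha+\lambda)=\sigma n\quad\text{(next-best)},\qquad
\alpha^2(\alpha+\lambda)=\sigma^2n/2\quad\text{(hybrid)}.
\end{equation}
If $A^\gamma$ denotes the right-hand side, then $\alpha(1+\lambda/\alpha)^{1/\gamma}=A$. Hence
\[
\alpha=A-\lambda/\gamma+o(1)=A-(\log n)/\gamma^2+O(1).
\]
So Theorem~\ref{thm:main} says that the optimal ratio is $\alpha+O(1)$ in each setting. All implied constants are absolute, and in proving the theorem we may assume that $n$ is large. In particular, $2^{\lambda+2}\le\alpha$ and $\log\alpha=\lambda+O(1)$.

\section{Certifying that a matching is NPO}

Define the \emph{finishing cost} $F(d)=nd$ for next-best queries and $F(d)=d(d+1)/2$ for hybrid queries.

\begin{lemma}\label{lem:finish}
If some exposed partial matching has deficiency $d$, then an online algorithm can find an NPO matching with at most $F(d)$ further queries. Consequently, $\OPT\le c(M)+F(n-|M|)$ for every partial matching $M$.
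\end{lemma}

\begin{proof}
Among the largest exposed partial matchings, take one of least cost and call it $M'$. Let the unmatched agents take turns, each receiving her favorite remaining object. Finding that object takes at most $n$ next-best queries, or one hybrid query per remaining object.

Consider a consistent profile and a matching that is weakly better for everyone. Its restriction to the agents of $M'$ was already exposed when $M'$ was chosen. Since $M'$ has least cost, this restriction equals $M'$. The other agents then keep their objects too, by induction on their turns. Thus our matching is NPO. For the last assertion, expose $M$ with $c(M)$ queries and then finish.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $M$ be NPO, and let $Z$ be the set of agents whose pairs in $M$ are not exposed. For any distinct $a,b\in Z$, at least one of $(a,M(b))$ and $(b,M(a))$ has been revealed. With next-best queries, $|Z|\le1$.
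\end{lemma}

\begin{proof}
Suppose that $(a,M(b))$ is unrevealed. If $(a,M(a))$ is revealed, there is an unrevealed position above it, and we can put $M(b)$ there. Otherwise both objects are unrevealed, and we can order them as we please. Either way, some consistent ranking of $a$ puts $M(b)$ above $M(a)$. If the same holds with $a$ and $b$ exchanged, then both agents gain from a swap in some consistent profile, a contradiction.

With next-best queries, an agent in $Z$ has not revealed her own object and may rank it last. Two such agents would again gain from a swap.
\end{proof}

\section{Lower bounds on elicitation}\label{sec:lower}

\begin{theorem}\label{thm:lower}
In each of the four settings, every online algorithm has competitive ratio at least $\alpha-O(1)$.
\end{theorem}

Here is the idea. Put
\[
k=\lceil n/\alpha\rceil=\Theta(n^{1-1/\gamma}),\qquad \ell=\log(n/k)=\lambda+O(1).
\]
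Call $k$ of the objects \emph{rare} and the others \emph{common}. In our base profile everyone ranks the rare objects last, which makes them expensive to assign. We then move rare objects up in a few rankings, to places that an online algorithm cannot predict. The offline optimum assigns them there, and must match all remaining agents to the common objects. The base profile lets it do so at a cost of only $n+k\ell+O(k)$.

\subsection{The base profile}

\begin{lemma}\label{lem:expand}
Let $q$ agents rank $q$ objects independently and uniformly at random. With probability $1-O(q^{-6})$, every partial matching that leaves $d\ge1$ agents unmatched has an augmenting path with $O(\log(eq/d))$ new pairs, each of rank $O(\log(eq/d))$. On this event there is a perfect matching of cost $O(q)$.
\end{lemma}

\begin{proof}
Assume that $q$ is large. For $1\le s\le q/3$, let $D_s=\lceil30\ln(eq/s)\rceil$. Fix sets of sizes $s$ and $q-2s$ on opposite sides. The probability that no pair of rank at most $D_s$ joins them is at most $\exp(-D_ss(q-2s)/q)\le(eq/s)^{-10s}$. There are at most $2(eq/s)^{3s}$ choices of the two sets. So with probability $1-O(q^{-6})$, for every $s\le q/3$, every $s$-set on either side has more than $2s$ neighbors through pairs of rank at most $D_s$.

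Given a partial matching, put $s=\min\{d,\lfloor q/3\rfloor\}$. Direct the pairs of rank at most $D_s$ from agents to objects, and the matched pairs from objects to agents. Through arcs of the first kind, any set of size $t\ge s$ on one side has more than $\min\{2t,q/2\}$ neighbors. Search forward from the unmatched agents. Within $O(\log(eq/d))$ steps we reach either an unmatched object or more than $q/2$ agents. Likewise, a backward search from the unmatched objects reaches either an unmatched agent or more than $q/2$ agents. In every case there is a directed path of length $O(\log(eq/d))$ from an unmatched agent to an unmatched object, and it is an augmenting path.

The last assertion follows by augmenting repeatedly, since $\sum_{d=1}^q\log^2(eq/d)=O(q)$.
\end{proof}

Fix rankings of the common objects. For a set $S$ of $k$ agents, let $\psi(S)$ be the least cost of matching $N\setminus S$ onto the common objects using only ranks at most $\log^2n$. Put $\psi(S)=n^2$ if this is impossible.

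\begin{lemma}\label{lem:base}
There are rankings of the common objects such that a uniformly random $k$-set $S\subseteq N$ satisfies $\E[(\psi(S)-n-k\ell)_+]=O(k)$.
\end{lemma}

\begin{proof}
We choose the rankings at random, independently of $S$, and bound the overall expectation.

\step{The rankings.}
Call $k$ agents \emph{sources}. Each other agent \emph{owns} a distinct common object. Every agent will have a list of $O(\log n)$ \emph{pointers} to owners, and her $i$-th pointer has \emph{length} $i$. She ranks her own object first, if she has one, and then the objects of the owners she points to, in order. She continues according to an independent uniformly random order of all common objects, skipping repetitions. Thus a pointer of length $i$ gives a pair of rank at most $i+1$.

The binomial tree $T_j$ has a root with $j$ pointers, the $i$-th of which leads to a copy of $T_{j-i}$. By induction, $T_j$ has $2^j$ vertices, and a vertex at distance $t$ from the root has exactly $j-t$ pointers. Let $\mu=\lceil2\log\log n\rceil$ and $h=\lfloor\ell\rfloor-\mu$. We arrange the owners in disjoint trees.
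\begin{itemize}
\item Each source has $\mu$ pointers. The $i$-th leads to the root of a \emph{private} copy of $T_{\mu+i}$.
\item The remaining owners form \emph{shared} copies of $T_h$, with fewer than $2^h$ owners left over. There are at most $2^{\mu+1}k$ shared trees.
\item Every vertex of a private tree has one more pointer, its \emph{exit}, placed last. It leads to the root of an independent uniformly random shared tree.
\end{itemize}
Any path from a source through her $i$-th private tree into a shared tree has length at most $i+(\mu+i+1)+h\le\ell+2i+1$.

\step{Linking most sources to $S$.}
Call a shared tree \emph{marked} if it meets $S$, and let $s$ be the number of marked trees. Then $k-s$ is at most the number of members of $S$ outside the shared trees, plus the number of pairs of members in the same shared tree. Only $O(k\log^4n+2^h)=O(n/2^\mu)$ agents lie outside the shared trees. The expected number of such pairs is at most $k^22^h/n\le k/2^\mu$. Hence $\E[k-s]=O(k/2^\mu)$.

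Process $s$ sources one at a time, numbered $t=s,s-1,\dots,1$. Source $t$ finds the least $i$ such that an exit of her $i$-th private tree leads to an unclaimed marked tree, and she claims that tree. Let $I_t$ be this index, with $I_t=\mu+1$ if she fails. At least $t$ marked trees are unclaimed at her turn, and her exits are independent of the past. So for $1\le i\le\mu$,
\[
\Pr[I_t>i\mid S]\le\Bigl(1-\frac{t}{2^{\mu+1}k}\Bigr)^{2^{\mu+i}}\le\exp(-2^{i-1}t/k).
\]
The sum of these bounds over $t$ is at most $2^{1-i}k$. Therefore $\E\sum_tI_t\le3k$, and the expected number of failures is at most $2k/2^\mu$.

We obtain vertex-disjoint paths to $S$ from all but $\rho$ sources, where $\E\rho=O(k/\log^2n)$. Their total length is at most $k\ell+k+2\sum_tI_t$. Cut each path at its first member of $S$, which may be the source itself. On each path, give every agent but the last the object of her successor. Give every other owner outside $S$ her own object. This partial matching of $N\setminus S$ leaves at most $\rho$ agents unmatched. It uses ranks $O(\log n)$ and costs at most $n+k\ell+k+2\sum_tI_t$.

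\step{Completing the matching.}
Apply Lemma~\ref{lem:expand} to the random orders of the agents in $N\setminus S$. True ranks exceed ranks in these orders by at most $O(\log n)$. So, with probability $1-O(n^{-6})$, we can complete the matching using ranks $O(\log n)$ at an extra cost of $O(\rho\log^2n)$. Since always $\psi(S)\le n^2$, taking expectations proves the lemma.
\end{proof}

Let $R^0$ be the profile with these rankings, followed by the rare objects in a fixed order. We will use the estimate
\begin{equation}\label{eq:basecost}
n+k\ell+O(k)=\frac n\alpha\,(\alpha+\lambda+O(1)).
\end{equation}

\begin{claim}\label{clm:rare}
In the hybrid model, suppose that $m$ agents receive rare objects in an NPO matching and that all their answers agree with $R^0$. Then together they have revealed at least $\binom m2$ pairs of rank greater than $n/2$.
\end{claim}

\begin{proof}
Each of them whose matched pair is exposed has revealed at least $n/2-k\ge k$ such pairs. If there are $z$ others, they have revealed at least $\binom z2$ pairs with rare objects, by Lemma~\ref{lem:pair}. Finally, $(m-z)k+\binom z2\ge\binom m2$.
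\end{proof}

\subsection{Deterministic algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for deterministic algorithms]
Run the algorithm on $R^0$. Let $q_a$ be the number of queries to agent $a$, let $Z$ be the set of $k$ agents who receive rare objects, and let $Q=\sum_{a\notin Z}q_a$. With next-best queries, Lemma~\ref{lem:pair} gives $\sum_{a\in Z}q_a\ge(k-1)(n-k)$. With hybrid queries, Claim~\ref{clm:rare} gives $\sum_{a\in Z}q_a\ge\binom k2$. By \eqref{eq:alpha}, in both models
\begin{equation}\label{eq:detalg}
\ALG\ge n(\alpha+\lambda-O(1))+Q.
\end{equation}
We will find a profile $R$ that gives the same answers and satisfies
\begin{equation}\label{eq:detopt}
\OPT(R)\le n+k\ell+O(k)+\frac{kn}{(n-k)^2}\,Q.
\end{equation}
The algorithm behaves identically on $R$, and $(n-k)^2/(kn)\ge\alpha-O(1)$. Using \eqref{eq:basecost} and comparing \eqref{eq:detalg} with \eqref{eq:detopt} term by term then gives the theorem.

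\step{Next-best queries.}
Let $S$ be a uniformly random $k$-subset of $N\setminus Z$. Since $k^2=O(n)$, a uniformly random $k$-subset of $N$ avoids $Z$ with probability $\Omega(1)$. So Lemma~\ref{lem:base} gives $\E\psi(S)\le n+k\ell+O(k)$.

Assign distinct rare objects to the agents $a\in S$. If $q_a\le n-k$, move $a$'s object to position $q_a+1$ in her ranking. No answer changes, and in all cases the object's rank is at most $1+q_an/(n-k)$. Hence
\[
\OPT\le\psi(S)+k+\frac n{n-k}\sum_{a\in S}q_a .
\]
The sum has expectation $kQ/(n-k)$, so some $S$ gives \eqref{eq:detopt}.

\step{Hybrid queries.}
Let $S$ be a uniformly random $k$-subset of $N$, and put $z_0=|S\cap Z|$. Since $k^3=O(n^2)$, we have $\E z_0^2\le(k^2/n)^2+k^2/n=O(k)$.

Go through the agents $a\in S\setminus Z$. If $a$ has not revealed some unassigned rare object, swap it into her first unrevealed position and assign it to her. Its rank is then at most $q_a+1$, and no answer changes. Otherwise skip $a$.

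Suppose that $z_1$ agents are skipped, so that $z=z_0+z_1$ rare objects stay unassigned. Every skipped agent has revealed all of these, and thus has $q_a\ge z$. Since $F(z)\le F(z_0)+zz_1$, Lemma~\ref{lem:finish} gives
\[
\OPT\le\psi(S)+k+F(z_0)+\sum_{a\in S\setminus Z}q_a .
\]
The right-hand side has expectation at most $n+k\ell+O(k)+kQ/n$. Again some $S$ gives \eqref{eq:detopt}.
\end{proof}

\subsection{Randomized algorithms}

Now $\sigma=\frac12$. By averaging over the algorithm's random choices \cite{Yao}, it suffices to give a distribution on profiles under which every deterministic algorithm has $\E\,\ALG\ge(\alpha-O(1))\,\E\,\OPT$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for randomized algorithms with next-best queries]
Here $k=2(\alpha+\lambda)+O(1)$. Each agent $a$ independently draws $U_a$ uniformly from $(0,1)$. Let $G_a=\lceil nU_a\rceil$ if this is at most $2k$, and let $G_a=n-k+1$ otherwise. She ranks the common objects as in $R^0$. She inserts the rare objects as one block starting at position $G_a$, in an independent uniformly random order.

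\step{The offline cost.}
Let $S$ consist of the $k$ agents with the smallest $U_a$. This is a uniformly random $k$-set. By the Chernoff bound, with probability $1-e^{-\Omega(k)}$ every $a\in S$ has $G_a\le2k$ and every $a\notin S$ has $G_a>k/2>\log^2n$. On this event, $N\setminus S$ can be matched to the common objects at cost at most $\psi(S)$. By Lemma~\ref{lem:expand}, except with a further probability $O(k^{-6})$, the set $S$ can be matched to the rare objects at cost at most $\sum_{a\in S}nU_a+O(k)$. The $i$-th smallest $U_a$ has mean $i/(n+1)$, and always $\OPT\le n^2$. Therefore
\[
\E\,\OPT\le n+k\ell+k^2/2+O(k)=\frac{2n}\alpha\,(\alpha+\lambda+O(1)).
\]

\step{The online cost.}
Call a query a \emph{trial} if it asks for a position at most $2k$ from an agent who has revealed no rare object. Given the history, a trial reveals a rare object with probability at most $1/(n-2k)$. So if $f$ counts the successful trials, the expected number of trials is at least $(n-2k)\E f$.

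By Lemma~\ref{lem:pair}, at least $k-1$ agents reveal a rare object. Each who does so without a successful trial receives at least $n-3k$ queries that are not trials. Hence
\[
\E\,\ALG\ge(k-1)(n-3k)=2n(\alpha+\lambda-O(1)).\qedhere
\]
\end{proof}

A single hybrid query would detect a block of rare objects. For the hybrid model we therefore hide them one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:lower} for randomized algorithms with hybrid queries]
Here $k^2=8n(\alpha+\lambda)+O(k)$. Let
\[
H=\lceil k^2/(2n)\rceil=4(\alpha+\lambda)+O(1)=\Theta(\sqrt k).
\]
A \emph{configuration} is a set of at most $k-2H$ triples $(a,g,o)$, where $a$ is an agent, $1\le g\le H$, and $o$ is a rare object. No agent and no rare object may occur twice. The corresponding profile arises from $R^0$ by swapping, for each triple, object $o$ with the object in position $g$ of $a$'s ranking. A configuration with $s$ triples is drawn with probability proportional to
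\[
w_s=(2/k)^s\,(k-s)!/k!.
\]

\step{The offline cost.}
There are $\binom nsH^sk!/(k-s)!$ configurations of size $s$. So $s$ is a binomial variable with $n$ trials and success probability $2H/(k+2H)$, conditioned on $s\le k-2H$. Before conditioning, its mean is $k+O(\sqrt k)$ and its variance is $\Theta(k)$. By the central limit theorem, the conditioning event has probability $\Omega(1)$. Hence $\E(k-s)^2=O(k)$.

Given $s$, the agents in the triples form a uniformly random $s$-set, and each position $g$ is uniform. Extend this set at random to a $k$-set $S$. Match $N\setminus S$ to the common objects, and match $a$ to $o$ for each triple. By Lemmas~\ref{lem:finish} and~\ref{lem:base},
\[
\E\,\OPT\le\E\psi(S)+k(H+1)/2+\E F(k-s)\le\frac{3n}\alpha\,(\alpha+\lambda+O(1)).
\]

\step{The chance of finding a triple.}
Say that a query to $a$ \emph{probes cell} $(a,j)$ if it names rank $j$, or names the object that $a$ ranks $j$-th in $R^0$. The probe is \emph{shallow} if $j\le H$ and \emph{deep} otherwise. Its \emph{outcome} is the triple whose swap involves that cell, or ``none'' if there is no such triple. The outcome determines the answer. A triple is \emph{found} when it first appears as an outcome.

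Condition on a history of probes and outcomes. Deleting an unfound triple from a consistent configuration leaves it consistent. So each consistent configuration in which the next probe finds a triple arises by adding that triple to a consistent configuration, say of size $s$. The addition multiplies the weight by $w_{s+1}/w_s=2/(k(k-s))$. For a shallow probe there are at most $k-s$ choices of the added triple. For a deep probe there are at most $H\le(k-s)/2$. Thus a shallow probe finds a triple with conditional probability at most $2/k$, and a deep probe with conditional probability at most $1/k$.

\step{The online cost.}
Let $b_a$ and $t_a$ count the shallow and the deep queries to $a$. For the analysis only, probe all $H$ shallow cells of $a$ for free right after her $2H$-th deep query. After that, no query to $a$ can find a new triple. If $f$ is the total number of triples found, then
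\[
\frac k2\,\E f\le\E\sum_a\Bigl(b_a+\tfrac12\min\{t_a,2H\}+H\cdot\mathbf 1[t_a\ge2H]\Bigr)\le\E\sum_a\bigl(b_a+\min\{t_a,2H\}\bigr).
\]
Among the $k$ agents who receive rare objects, at least $k-f$ belong to no found triple. Their answers agree with $R^0$, so by Claim~\ref{clm:rare} they receive at least $\binom{k-f}2$ deep queries. At most $2Hk=O(n)$ of these queries are counted in the last sum. Hence
\[
\E\,\ALG\ge\E\Bigl[\frac{kf}2+\frac{(k-f)^2}2\Bigr]-O(n)\ge\frac{3k^2}8-O(n)=3n(\alpha+\lambda-O(1)),
\]
since the expression in brackets is smallest at $f=k/2$.
\end{proof}

\section{Elicitation to compute an NPO matching}\label{sec:upper}

We begin with a simple algorithm that already has the right leading term in the first setting. It uses the counting argument of \cite{HMSS} with a different stopping rule.

\begin{proposition}\label{prop:simple}
For every $n\ge2$ there is a deterministic $\lceil\sqrt n\,\rceil$-competitive algorithm with next-best queries.
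\end{proposition}

\begin{proof}
Put $b=\lceil\sqrt n\,\rceil$. Let $\nu_j$ be the size of a largest partial matching that uses ranks at most $j$, and let $d_j=(n-1-\nu_j)_+$. Query all agents in rounds, stop after the first round $t\ge1$ with $d_t<b$, and finish as in Lemma~\ref{lem:finish}. At most $b$ agents take a turn. The last needs no query, and each of the others needs at most $n-2$ more. Thus
\[
\ALG\le nt+(b-1)(n-2)\le b^2(t-1)+b(n-1).
\]
By Lemma~\ref{lem:pair}, the optimum exposes $n-1$ disjoint pairs. At least $d_j$ of them have rank greater than $j$. So $\OPT\ge\sum_{j\ge0}d_j\ge(n-1)+b(t-1)$.
\end{proof}

\begin{theorem}\label{thm:upper}
In each of the four settings there is an $(\alpha+O(1))$-competitive algorithm.
\end{theorem}

We add two ingredients to the simple algorithm. A short run of the Hungarian method certifies that the optimum pays about $\lambda$ for each agent still unmatched. In the randomized settings, we then read the rankings at independent random speeds, which halves the cost of the search.

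\subsection{The algorithm}

Put $\theta=\sigma n/\alpha$ and $L_0=\lceil(\alpha+\lambda)/\sigma\rceil$. By \eqref{eq:alpha},
\begin{equation}\label{eq:theta}
\theta=\alpha+\lambda\quad\text{(next-best)},\qquad \theta^2/2=n(\alpha+\lambda)\quad\text{(hybrid)}.
\end{equation}

\step{Phase 1.}
Ask every agent for her top object. Maintain the length $u_a$ of each revealed prefix, initially $1$, and a price $p_o$ for each object, initially $0$. A pair is \emph{tight} if $r(a,o)+p_o=u_a$. Tight pairs are exposed, so the algorithm knows them. In each round $j=1,\dots,\lambda+1$, do the following.
\begin{enumerate}
\item Compute a largest partial matching $M_j$ of tight pairs, and let $\delta_j$ be its deficiency.
\item Let $E_j$ consist of the unmatched agents and the agents reachable from them by tight alternating paths. Let $\Gamma_j$ be the set of objects in tight pairs with $E_j$.
\item Ask each $a\in E_j$ for her next object, so that $u_a$ grows by one. Raise $p_o$ by one for each $o\in\Gamma_j$.
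\end{enumerate}
The values $u_a$ stay fixed after this phase.

\step{Phase 2.}
The deterministic algorithm sets $x_a(L)=L-\lambda$. The randomized algorithm draws independent uniform speeds $U_a\in(0,1)$ and sets
\[
x_a(L)=\Bigl\lfloor\max\Bigl\{LU_a-(\lambda-1),\ \frac{LU_a}{1+L^{-1/2}}\Bigr\}\Bigr\rfloor .
\]
In both cases $x_a(L)$ is nondecreasing in $L$. For $L=L_0,L_0+1,\dots$, extend the prefix of each agent $a$ to length $\min\{n,u_a+x_a(L)\}$. Let $d(L)$ be the least deficiency of an exposed partial matching at that point. Stop at the following time $\tau$.
\begin{itemize}
\item Next-best, deterministic: the first $L$ with $d(L)\le\theta+1$.
\item Next-best, randomized: $L=L_0$.
\item Hybrid: the first $L$ with $d(L)\le\theta+2L$.
\end{itemize}

\step{Phase 3.}
Finish as in Lemma~\ref{lem:finish}, using at most $F(d(\tau))$ queries.

\subsection{Bounding the competitive ratio}

Fix a profile, an optimal set of queries, and a matching that they make NPO. Let $M^*$ consist of the pairs of that matching which those queries expose, and let $z$ be its deficiency. By Lemma~\ref{lem:pair}, $\OPT\ge c(M^*)+\binom z2$, and $z\le1$ with next-best queries. For $e=(a,o)\in M^*$, let $h_e=(r(a,o)-u_a)_+$. This is the number of queries still needed to expose $e$ after Phase~1. Define
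\[
y=\delta_{\lambda+1},\qquad W=\lambda y+\sum_{e\in M^*}h_e,\qquad B=W+z^2/4 .
\]
None of these quantities depends on the speeds.

\begin{claim}\label{clm:phase1}
Phase 1 makes at most $n+\alpha\delta_1$ queries, and $\OPT\ge n+\delta_1+B-(\lambda+3)^2$.
\end{claim}

\begin{proof}
Call an agent \emph{contested} if another agent has revealed her top object. By induction on the rounds, an uncontested agent has $u_a=1$ and her top object has price $0$. Indeed, this makes her top pair an isolated edge of the tight graph, which keeps her out of $E_j$ and her top object out of $\Gamma_j$.

Initially at most $2\delta_1$ agents are contested, because $m\ge2$ agents with the same top object contribute $m-1$ to $\delta_1$. Each query makes at most one more agent contested. So their number at most doubles in a round, and $|E_j|\le2^j\delta_1$. The phase therefore makes at most $n+2^{\lambda+2}\delta_1\le n+\alpha\delta_1$ queries.

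For the second assertion, consider the slack $r(a,o)+p_o-u_a$. It remains a nonnegative integer, since it drops, by one, only for pairs with $a\in E_j$ and $o\notin\Gamma_j$, and these are not tight. As $M_j$ is a largest tight partial matching, it matches $\Gamma_j$ bijectively to the matched agents of $E_j$. Hence $M_j$ stays tight, so $\delta_{j+1}\le\delta_j$. Also $|E_j|-|\Gamma_j|=\delta_j$. At the end of the phase,
\[
\sum_au_a-\sum_op_o=n+\sum_{j=1}^{\lambda+1}\delta_j\ge n+\delta_1+\lambda y .
\]
The slack of $e\in M^*$ is at least $h_e$, prices are nonnegative, and $u_a\le\lambda+2$. Summing the slacks over $M^*$ gives $c(M^*)\ge n+\delta_1+W-(\lambda+2)z$. Finally, $\binom z2-(\lambda+2)z\ge z^2/4-(\lambda+3)^2$.
\end{proof}

\begin{claim}\label{clm:phase2}
The expected number of queries in Phase 2 is at most $n(\sigma\,\E\tau-\lambda)+O(n)$.
\end{claim}

\begin{proof}
This is immediate in the deterministic case. In the randomized case, the second term in $x_a(L)$ can exceed the first only if $U_a<2\lambda/\sqrt{L_0}$. Hence
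\[
x_a(\tau)\le\tau U_a-(\lambda-1)+\lambda\cdot\mathbf 1\bigl[U_a<2\lambda/\sqrt{L_0}\bigr].
\]
The last term has expectation $o(1)$. With the other speeds fixed, $\tau$ is a nonincreasing function of $U_a$. So $\tau$ and $U_a$ have nonpositive covariance, and $\E[\tau U_a]\le\frac12\E\tau$.
\end{proof}

\begin{claim}\label{clm:paths}
For each $L\ge L_0$ we have $d(L)\le z+X(L)$, where $X(L)$ is a sum of independent indicator variables with $\E X(L)\le W/L$. In particular, $\operatorname{Var}X(L)\le W/L$.
\end{claim}

\begin{proof}
The symmetric difference of $M_{\lambda+1}$ and $M^*$ contains $(y-z)_+$ vertex-disjoint augmenting paths for $M_{\lambda+1}$. Fix that many. Give each such path $P$ the weight $w_P=\lambda+\sum_{e\in P\cap M^*}h_e$, so that $\sum_Pw_P\le W$. Call a pair $e=(a,o)\in M^*$ \emph{blocked} if $x_a(L)<h_e$. Let $X(L)$ count the paths that contain a blocked pair. The other paths are exposed, and augmenting along them shows that $d(L)\le z+X(L)$. Different paths depend on different speeds. It remains to show that $P$ contains a blocked pair with probability at most $w_P/L$.

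In the deterministic case, a blocked pair forces $w_P>L$. In the randomized case put $\eta=L^{-1/2}$, and let $h_1,\dots,h_m$ be the values $h_e$ along $P$. The pairs are blocked independently, the $i$-th with probability
\[
\phi_i\le\min\{h_i+\lambda-1,\ (1+\eta)h_i\}/L .
\]
Let $\pi_i$ be the probability that one of the first $i$ pairs is blocked, and let $\Delta_i=\pi_i-\pi_{i-1}=(1-\pi_{i-1})\phi_i$. We bound the excess $\Delta_i-h_i/L$ in three cases.
\begin{itemize}
\item If $\pi_i<\eta$, the excess is at most $\eta\Delta_i$, because $h_i/L\ge\Delta_i/(1+\eta)$. These indices contribute at most $\eta^2=1/L$ in total.
\item At most one index has $\pi_{i-1}<\eta\le\pi_i$. Its excess is at most $(\lambda-1)/L$.
\item If $\pi_{i-1}\ge\eta$, then $\Delta_i\le(1-\eta^2)h_i/L$, so the excess is not positive.
\end{itemize}
Summing gives $\pi_m\le(\lambda+\sum_ih_i)/L=w_P/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
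Let $C=n(\sigma\tau-\lambda)+F(d(\tau))$. We will show that
\begin{equation}\label{eq:goal}
\E C\le(\alpha+O(1))(n+B).
\end{equation}
Claims~\ref{clm:phase1} and~\ref{clm:phase2} then give
\[
\E\,\ALG\le(\alpha+O(1))(n+\delta_1+B)\le(\alpha+O(1))\bigl(\OPT+(\lambda+3)^2\bigr).
\]
Since $\alpha\lambda^2=O(n)$ and $\OPT=\Omega(n)$, the theorem follows. In proving \eqref{eq:goal} we use that $n(\sigma L_0-\lambda)\le\alpha n+n$.

\step{Next-best queries.}
Here $d(L)\le1+X(L)$ and $n/L_0\le\alpha$. For the randomized algorithm, and for the deterministic one if $\tau=L_0$, we get
\[
\E C\le\alpha n+n+n(1+W/L_0)\le\alpha(n+W)+2n .
\]
If the deterministic algorithm has $\tau>L_0$, then $\theta<X(\tau-1)\le W/(\tau-1)$. Hence $n(\tau-1)\le\alpha W$. By \eqref{eq:theta},
\[
C\le\alpha W+n-n\lambda+n(\theta+1)=\alpha(n+W)+2n .
\]

\step{Hybrid queries.}
Here $n=\Theta(\alpha^3)$, $\theta=\Theta(\alpha^2)$ and $L_0=\Theta(\alpha)$. Put $g(L)=\theta L+L^2$, and define the error terms
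\[
Y_1=L_0\,|X(L_0)-\E X(L_0)|,\qquad Y_2=\mathbf 1[\tau>L_0]\cdot(g(\tau-1)-B)_+ .
\]

Suppose first that $\tau=L_0$, and write $d=d(L_0)\le\theta+2L_0$. By \eqref{eq:theta}, $\theta/2=\alpha(\alpha+\lambda)/\sigma\le\alpha L_0$. So $F(d)\le\alpha L_0d+O(n)$. By Claim~\ref{clm:paths},
\[
L_0d\le L_0z+W+Y_1\le L_0^2+B+Y_1 .
\]
Hence $C\le\alpha(n+B+Y_1)+O(n)$.

Suppose next that $\tau>L_0$, and write $L=\tau-1$. The algorithm did not stop at $L$, so $\theta+2L<n$. Also $d(\tau)\le\theta+2L+2$. By \eqref{eq:theta},
\[
F(d(\tau))\le\tfrac12(\theta+2L)^2+O(n)=n(\alpha+\lambda)+2g(L)+O(n).
\]
Moreover, $n\sigma\tau=\alpha\theta L+O(n)\le\alpha g(L)+O(n)$. So in both cases
\[
C\le\alpha n+(\alpha+2)(B+Y_1+Y_2)+O(n).
\]

To obtain \eqref{eq:goal}, it remains to show that $\E Y_1$ and $\E Y_2$ are $O((n+B)/\alpha)$. For $Y_1$, the variance bound gives $\E Y_1\le\sqrt{L_0B}\le B/\alpha+\alpha L_0$, which suffices.

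For $Y_2$, fix $s>0$ and let $L$ be the least integer with $L\ge L_0$ and $g(L)\ge B+s$. If $Y_2\ge s$, then $\tau>L$, and so $X(L)>\theta+2L-z$. On the other hand,
\[
\E X(L)\le\frac{B-z^2/4}{L}\le\frac BL+L-z .
\]
Thus $X(L)$ exceeds its mean by more than $(g(L)-B)/L$. Chebyshev's inequality gives
\[
\Pr[Y_2\ge s]\le\frac{BL}{(g(L)-B)^2}\le\frac{B\,g(L)}{\theta\,(g(L)-B)^2}\le\frac{B(B+s)}{\theta s^2},
\]
where the last step uses that $x/(x-B)^2$ decreases for $x>B$. We also have $Y_2\le n^2$, since $\theta+2(\tau-1)<n$ whenever $\tau>L_0$. Integrating the tail from $s_0=(n+B)/\sqrt\theta\ge1$ yields
\[
\E Y_2\le s_0+\frac{B^2}{\theta s_0}+\frac{2B\ln n}\theta=O\Bigl(\frac{n+B}{\sqrt\theta}\Bigr)=O\Bigl(\frac{n+B}\alpha\Bigr).\qedhere
\]
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}.

\section{Discussion}

Randomization lowers the optimal ratio by an asymptotic factor of $\sqrt2$ with next-best queries and $4^{1/3}$ with hybrid queries. In neither model does it change the logarithmic term. Our algorithms need the extra power of hybrid queries only in the final serial dictatorship. Up to an additive constant in the ratio, then, nothing is gained by skipping positions during the search.

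We have not determined the bounded terms in Theorem~\ref{thm:main}. It would also be interesting to find equally precise ratios when objects have several copies or agents may be indifferent between objects.

\end{document}
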